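\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{a4wide}

\newcommand{\IEE}{\mathscr{E}}
\newcommand{\IFF}{\mathscr{F}}
\newcommand{\ISS}{\mathscr{S}}
\newcommand{\Id}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Riem}{\mathrm{Riem}}
\newcommand{\dom}{\mathrm{Dom}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\begin{document}

\title[Covariant Riesz transforms]{Covariant Riesz transforms without pointwise curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=\nabla^\dagger\nabla+V$ be a covariant Schr\"odinger operator on a vector bundle over a complete Riemannian manifold $M$, for example the Hodge Laplacian on $j$-forms. We show that
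\begin{itemize}
\item an $L^2$-bound $N$ for the covariant Riesz transform $\nabla H^{-1/2}$ implies an $L^p$-bound for all $2N/(N+1)<p\leq 2$, which depends only on $N$ and $p$, with no further assumption on $M$, $\nabla$ or $V$,
\item this range is optimal, and for each such $H$ one can determine exactly the exponents $p<2$ for which the bound is uniform over all Riemannian powers $M^n$,
\item for large $\kappa$, the operator $\nabla(H+\kappa)^{-1/2}$ is bounded in $L^p$ for all $1<p<\infty$, by a constant depending only on $p$, if the Ricci curvature is bounded from below and $V$ and the curvature of the bundle are bounded; form bounds can replace these pointwise bounds.
\end{itemize}
In particular, the conjecture of Baumgarth, Devyver and G\"uneysu holds with dimension-free constants, and its conclusion persists if $|\Riem|^2$ is merely form bounded. We also deduce the $L^p$-Hodge decomposition from Gaffney's $L^2$-inequality. The proofs rest on a Calder\'on-Zygmund decomposition whose good part is the restriction of the Poisson extension to a graph.
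\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a connected, geodesically complete Riemannian manifold of dimension $m$ without boundary, with volume measure $\mu$. By $\IEE\to M$ we denote a smooth real vector bundle of finite rank with a fiber metric $(\cdot,\cdot)$ and a compatible covariant derivative $\nabla$. Hermitian bundles are included by taking the real part of the metric. We write $\|\cdot\|_p$ for the norm of $\Gamma_{L^p}(M,\IEE)$, $\langle\cdot,\cdot\rangle$ for the $L^2$-scalar product, and $P^\dagger$ for the formal adjoint of a differential operator $P$. All differential operators have smooth coefficients. For an $L^2$-bounded operator $S$, we let $\|S\|_{p,p}\in[0,\infty]$ be the best constant in $\|Sf\|_p\leq C\|f\|_p$ for $f\in L^2\cap L^p$.

A \emph{covariant Schr\"odinger operator} is an operator $H=\nabla^\dagger\nabla+V$, where $V$ is a smooth field of symmetric endomorphisms of $\IEE$. Its quadratic form is
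$$
Q_H(u)=\int\big(|\nabla u|^2+(Vu,u)\big)\Id\mu .
$$
If $Q_H$ is semibounded on $\Gamma_{C_c^\infty}(M,\IEE)$, then $H$ is essentially self-adjoint there \cite{BMS}, and we use the same letter for its closure. The main examples are the Laplace-Beltrami operator $\Delta\geq0$ and the Hodge Laplacian on $j$-forms,
$$
\vec\Delta_j=\Id^\dagger\Id+\Id\Id^\dagger=\nabla^\dagger\nabla+V_j,\qquad |V_j|\leq c(m)|\Riem|,\qquad V_1=\Ric .
$$
Suppose that $H\geq 0$ and that $T$ is a differential operator of order at most one with $\|Tu\|_2^2\leq C\,Q_H(u)$ on $\Gamma_{C_c^\infty}(M,\IEE)$. Then $T$ extends to $\dom(H^{1/2})$, and $TH^{-1/2}$ denotes the $L^2$-bounded operator which maps $H^{1/2}u$ to $Tu$ and vanishes on $\mathrm{Ker}(H)$. It is the strong limit of $T(H+\eps)^{-1/2}$ as $\eps\to0$. For $T=\nabla$ this is the \emph{covariant Riesz transform} of $H$.

The question of when such operators are bounded in $L^p$ goes back to Strichartz \cite{Str}. Bakry \cite{Ba} treated $\Id(\Delta+\kappa)^{-1/2}$ for all $1<p<\infty$ under a lower Ricci bound, with dimension-free constants. The covariant transform is harder, because commuting $\nabla$ with $H$ produces derivatives of the curvature. Improving on Thalmaier and Wang \cite{TW}, Baumgarth, Devyver and G\"uneysu \cite{BDG} proved that $\nabla(\vec\Delta_j+\kappa)^{-1/2}$ is bounded for $1<p\leq2$ and large $\kappa$ if $\Riem$ and $\nabla\Riem$ are bounded, and they conjectured the same for all $1<p<\infty$. Cheng, Thalmaier and Wang removed $\nabla\Riem$ from the assumptions for $p\leq 2$ \cite{CTW1}, and treated $p>2$ under Kato conditions on the curvature and its derivative \cite{CTW2}. Han and Wang \cite{HW} obtained all $1<p<\infty$ assuming only $\|\Riem\|_\infty<\infty$. Their proof uses harmonic coordinates and local volume doubling, and their constants depend on $m$.

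For functions and $p\leq 2$, no assumption is needed at all. Adapting an obstacle problem of Ouyang, Spector and Stockdale \cite{OSS}, Chen, Jiang, Li and Li \cite{CJLL} showed that $\Id\Delta^{-1/2}$ is of weak type $(1,1)$ on every complete manifold, which settled a conjecture of Coulhon and Duong \cite{CD2}. Ouhabaz \cite{Ou} extended this to magnetic Schr\"odinger operators. These arguments need a semigroup which is contractive in $L^1$. On forms, this amounts to a pointwise lower bound for $V_j$.

Our main result needs no bound of this kind. Its only assumption is the case $p=2$ of its conclusion.

\begin{Theorem}\label{main}
Let $H$ be a covariant Schr\"odinger operator such that, for some $N\geq1$,
\begin{equation}\label{R2}\tag{$\nabla\mathbf R_2$}
\|\nabla u\|_2^2\leq N^2Q_H(u)\quad\text{for all }u\in\Gamma_{C_c^\infty}(M,\IEE).
\end{equation}
Then for all $\frac{2N}{N+1}<p\leq2$ there is a constant $C(N,p)$, depending only on $N$ and $p$, such that
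$$
\big\|\nabla H^{-1/2}\big\|_{p,p}\leq C(N,p).
$$
\end{Theorem}

The case $N=1$ is the case $V\geq0$. For $H=\Delta$ we thus get another proof of the $L^p$-bounds of \cite{CJLL}, though not of the weak type $(1,1)$ estimate. For $N>1$, the closest earlier results are those of Assaad and Ouhabaz \cite{AO} on scalar operators with subcritical $V_-$, and those of \cite{Ma,CMO} on $1$-forms. They assume volume doubling and Gaussian heat kernel bounds, and obtain a range of $p$ which depends on the doubling dimension.

By Kato's inequality $|\Id|u||\leq|\nabla u|$, condition \eqref{R2} implies the case $\theta=1/N$ of
\begin{equation}\label{K}\tag{$\mathbf K_\theta$}
\theta^2\big\|\Id|u|\big\|_2^2\leq Q_H(u)\quad\text{for all }u\in\Gamma_{C_c^\infty}(M,\IEE).
\end{equation}
So Theorem \ref{main} is the case $T=N^{-1}\nabla$ of the next result.

\begin{Theorem}\label{general}
Assume \eqref{K} for some $\theta\in(0,1]$. Let $T$ be a differential operator of order at most one, from $\IEE$ to another metric bundle, with $\|Tu\|_2^2\leq Q_H(u)$ on $\Gamma_{C_c^\infty}(M,\IEE)$. Then
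$$
\big\|TH^{-1/2}\big\|_{p,p}\leq C(\theta,p)\quad\text{for all }\ \frac{2}{1+\theta}<p\leq2 .
$$
\end{Theorem}

Theorem \ref{general} is proved in Section \ref{sec:general}, using a decomposition constructed in Section \ref{sec:cz}. As in \cite{OSS}, we modify $u=H^{-1/2}f$ on a set of small measure and use that $T$ is local. The modification is of a different kind: we replace $u$ by $g(x)=\e^{-tH^{1/2}}u(x)|_{t=\varphi(x)}$, for a function $\varphi\geq0$ built from the heat flow of $f$. A Rellich identity computes $Q_H(g)$ exactly, and $V$ does not appear in the result. The function $\varphi$ plays the role of the distance to the complement of the bad set in the classical theory, but only its Dirichlet energy has to be controlled. This is why no covering argument is needed.

Both ranges of exponents are optimal. To state this, let $\theta(H)$ be the largest $\theta\leq1$ for which \eqref{K} holds. Let $H^{(n)}$ be the covariant Schr\"odinger operator on $\IEE^{\boxtimes n}\to M^n$ given by the sum of $n$ copies of $H$, each acting in one variable.

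\begin{Theorem}\label{sharp}
\emph{I)} Let $H$ be any operator satisfying \eqref{R2}, and let $1<p\leq2$. Then
$$
\sup_{n\geq1}\big\|\nabla(H^{(n)})^{-1/2}\big\|_{p,p}<\infty\quad\text{if and only if}\quad p>\frac{2}{1+\theta(H)} .
$$
\emph{II)} Let $N>1$ and $m\geq2$. On the hyperbolic space $\mathbb H^m$, the operator
$$
H=\Delta-(1-N^{-2})(m-1)^2/4
$$
satisfies \eqref{R2}, and $\|\nabla H^{-1/2}\|_{p,p}=\infty$ for all $1<p\leq\frac{2N}{N+1}$.\\
\emph{III)} Let $N>1$ and $1<p<\frac{2N}{N+1}$. There are $m$ and $j$ such that $\vec\Delta_j$ on $\mathbb H^m$ satisfies \eqref{R2}, and $\|\nabla\vec\Delta_j^{-1/2}\|_{p,p}=\infty$.
\end{Theorem}

The proof is given in Section \ref{sec:sharp}. Parts II) and III) also show that Theorem \ref{main} cannot be obtained by interpolation from a weak type $(1,1)$ estimate.

For $p>2$ some geometric assumption is necessary, already for $H=\Delta$ \cite{CD1}. Let $\Ric_-\geq 0$ be the negative part of the lowest eigenvalue of $\Ric$, and let $R^\IEE$ be the curvature of $\IEE$. Given an orthonormal basis $(e_k)$ of $T_xM$, we define an endomorphism $\widehat R^{\IEE}$ of $T_x^*M\otimes\IEE_x$ by
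$$
(\widehat R^\IEE\omega)(e_i)=\sum_kR^\IEE(e_k,e_i)\,\omega(e_k).
$$
We write $|R^\IEE|(x)$ for the larger of the operator norms of $\widehat R^\IEE$ and of $R^\IEE:\IEE_x\to\Lambda^2T_x^*M\otimes\IEE_x$, and $|V|(x)$ for the operator norm of $V(x)$.

\begin{Theorem}\label{allp}
Let $1<p<\infty$, $0\leq a<4(p-1)/p^2$ and $A>0$, and put $W=\max(|R^\IEE|,|V|)$. Assume that for all $\psi\in C_c^\infty(M)$,
\begin{align}
\int\Ric_-\,\psi^2\,\Id\mu&\leq a\|\Id\psi\|_2^2+A\|\psi\|_2^2,\label{ric}\\
\int W^2\psi^2\,\Id\mu&\leq A\|\Id\psi\|_2^2+A^2\|\psi\|_2^2.\label{curv}
\end{align}
Then there is a constant $C=C(p,a)$ such that for all $\kappa\geq CA$ one has $H+\kappa\geq0$ and
$$
\big\|\nabla(H+\kappa)^{-1/2}\big\|_{p,p}\leq C .
$$
\end{Theorem}

Theorem \ref{allp} is proved in Section \ref{sec:allp}. As in \cite{Ba}, we combine duality with an intertwining relation. To obtain an exact relation on a curved bundle, we make $u\mapsto(\nabla u,\sqrt\kappa\,u)$ the first map of a complex. The Laplacian of this complex in degree one is a covariant Schr\"odinger operator whose potential contains derivatives of $R^\IEE$. These derivatives are absent from its quadratic form, which is all that Theorem \ref{general} uses.

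\begin{Corollary}\label{conj}
For every $1<p<\infty$ there is a constant $C(p)$, depending only on $p$, with the following properties for all $A>0$.\\
\emph{I)} If $\Ric\geq-A$, $|R^\IEE|\leq A$ and $|V|\leq A$, then $\|\nabla(H+\kappa)^{-1/2}\|_{p,p}\leq C(p)$ for all $\kappa\geq2A$.\\
\emph{II)} If \eqref{curv} holds for $W=|\Riem|$, then for all $j$ and all $\kappa\geq c(m,p)A$,
$$
\big\|\nabla(\vec\Delta_j+\kappa)^{-1/2}\big\|_{p,p}\leq C(p).
$$
\emph{III)} If $\|\Riem\|_\infty\leq A$, then the last estimate holds for all $\kappa\geq c(m)A$, and for these $\kappa$,
$$
\|\mathrm{Hess}(u)\|_p\leq C(p)\|\Delta u+\kappa u\|_p\quad\text{for all }u\in C_c^\infty(M).
$$
\end{Corollary}

Part I) extends Bakry's theorem from functions to vector bundles. The only assumption on $M$ is the lower Ricci bound, and neither the dimension nor the rank enters. Part III) contains the conjecture of \cite{BDG} and the main theorem of \cite{HW}, with a norm bound that no longer depends on $m$. Part II) allows unbounded curvature. For instance, it applies if $W^{1,2}(M)\hookrightarrow L^{2\nu/(\nu-2)}(M)$ and $|\Riem|\in L^\nu+L^\infty$ for some $\nu>2$. We do not claim that the assumptions of Theorem \ref{allp} are optimal for an individual $p$.

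Finally, for $H=\vec\Delta_j+\kappa$ with $\kappa\geq0$, condition \eqref{R2} is Gaffney's inequality
\begin{equation}\label{G}\tag{$\mathbf G_j$}
\|\nabla\alpha\|_2^2\leq N^2\big(\|\Id\alpha\|_2^2+\|\Id^\dagger\alpha\|_2^2+\kappa\|\alpha\|_2^2\big),\qquad\alpha\in\Gamma_{C_c^\infty}(M,\Lambda^jT^*M).
\end{equation}
It is trivial for $j=0$, and it holds whenever the negative part of the lowest eigenvalue of $V_j$ is at most $(1-N^{-2})\Delta+\kappa$ in the sense of quadratic forms. The next result, proved in Section \ref{sec:cor} together with Corollary \ref{conj}, includes the global case $\kappa=0$.

\begin{Corollary}\label{hodge}
Let $N\geq1$ and $\kappa\geq0$. All bounds below depend only on $N$ and $p$.\\
\emph{I)} If $(\mathbf G_{j-1})$ and \eqref{G} hold, then $\Id(\vec\Delta_{j-1}+\kappa)^{-1/2}$ is bounded in $L^p$ whenever $|1-2/p|<1/N$. If moreover $\kappa=0$, then so are the three orthogonal projections of the $L^2$-Hodge decomposition of $j$-forms.\\
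\emph{II)} If $(\mathbf G_1)$ holds, then for $\frac{2N}{N+1}<p\leq2$ and $u\in C_c^\infty(M)$,
$$
\|\mathrm{Hess}(u)\|_p\leq C(N,p)\|\Delta u+\kappa u\|_p .
$$
\end{Corollary}

The passage from Riesz transforms to the Hodge decomposition is standard, see \cite{Li}. The passage to Calder\'on-Zygmund inequalities is due to G\"uneysu and Pigola \cite{GP}. For $p\leq2$, such an inequality was proved under a pointwise lower Ricci bound in \cite{CCT}.

\section{A Calder\'on-Zygmund decomposition along graphs}\label{sec:cz}

In this section we assume \eqref{K}, fix $\frac2{1+\theta}<p\leq2$, and put
$$
\gamma:=\theta^2\Big(\frac p2\Big)^2-\Big(1-\frac p2\Big)^2\in(0,1].
$$
Let $\Omega\subset M$ be open and relatively compact, with smooth (possibly empty) boundary. Let $H_\Omega$ be the Dirichlet realization of $H$ in $\Omega$, and assume that its lowest eigenvalue is positive. We denote by $\ISS$ the space of finite linear combinations of its eigensections. They are smooth on $\overline\Omega$ and vanish on $\partial\Omega$. Integrals with respect to $\mu$ are taken over $\Omega$, and $\Id$, $\nabla$, $\mathrm{div}$ act in the space variable. By approximation, \eqref{K} holds for Lipschitz sections on $\overline\Omega$ which vanish on $\partial\Omega$.

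We fix $f\in\ISS$ and set
$$
u=H_\Omega^{-1/2}f,\qquad U(x,t)=\e^{-tH_\Omega^{1/2}}u(x),\qquad F(x,t)=\e^{-tH_\Omega^{1/2}}f(x)=-\partial_tU(x,t).
$$
The first lemma is a form of the Rellich identity for operators with $t$-independent coefficients, which is familiar from boundary value problems on Lipschitz domains \cite{JK}.

\begin{Lemma}\label{rellich}
Let $\varphi:\overline\Omega\to[0,\infty)$ be Lipschitz. Then $g(x):=U(x,\varphi(x))$ is Lipschitz, vanishes on $\partial\Omega$, and
$$
Q_H(g)=\int|F(x,\varphi(x))|^2\big(1+|\Id\varphi(x)|^2\big)\Id\mu(x).
$$
\end{Lemma}

\begin{proof}
The first two claims are clear. Define a function $E$ and a time dependent vector field $X$ by
$$
E=|\nabla U|^2+(VU,U)-|\partial_tU|^2,\qquad (X,\xi)=(\nabla_\xi U,\partial_tU)\quad\text{for }\xi\in TM.
$$
Since $\partial_t^2U=\nabla^\dagger\nabla U+VU$, we have
$$
\tfrac12\partial_tE=(\nabla U,\nabla\partial_tU)-(\nabla^\dagger\nabla U,\partial_tU)=\mathrm{div}X .
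$$
The Lipschitz vector field $x\mapsto2\int_0^{\varphi(x)}X(x,t)\Id t$ vanishes on $\partial\Omega$, and its divergence is
$$
E(x,\varphi(x))-E(x,0)+2\,\Id\varphi\big(X(x,\varphi(x))\big).
$$
Moreover, $\int E(x,0)\Id\mu=Q_H(u)-\|f\|_2^2=0$. Hence $E+2\,\Id\varphi(X)$, evaluated at $t=\varphi(x)$, has integral zero. On the other hand, $\nabla g=\nabla U+\Id\varphi\otimes\partial_tU$ at $t=\varphi(x)$, so that
$$
|\nabla g|^2+(Vg,g)=E+2\,\Id\varphi(X)+|\partial_tU|^2\big(1+|\Id\varphi|^2\big).
$$
Integration completes the proof.
\end{proof}

The function $\varphi$ will be built from the heat flow. Put
$$
f_s=\e^{-sH_\Omega}f,\qquad w(x,s)=|f_s(x)|,\qquad\chi=\big(w^{p/2}-1\big)_+ .
$$
On $\overline\Omega\times[0,\infty)$, the function $w^p$ is $C^1$ because $p>1$. The function $\chi$ is Lipschitz and vanishes for $s$ larger than some $s_0$. We will use twice that
\begin{equation}\label{wchi}
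w^p\leq2+2\chi^2 .
\end{equation}
The next lemma is a weighted version of the usual $L^p$-dissipativity computation for form bounded potentials (see \cite{LSV}). The use of the dissipation of $w^p$ to control gradients goes back to Stein \cite{St}.

\begin{Lemma}\label{energy}
For every Lipschitz function $\eta\geq0$ on $\overline\Omega$ and every $s\geq0$,
\begin{equation}\label{E1}
\int\eta^2\,\partial_s(w^p)\,\Id\mu\leq\frac4\gamma\int w^p|\Id\eta|^2\Id\mu .
\end{equation}
In particular $\|f_s\|_p\leq\|f\|_p$. Furthermore,
\begin{equation}\label{E2}
\int_0^\infty\!\!\int|\Id\chi|^2\,\Id\mu\,\Id s\leq\frac1{2\gamma}\|f\|_p^p .
\end{equation}
\end{Lemma}

\begin{proof}
For $\delta>0$ let $w_\delta=(w^2+\delta^2)^{1/2}$. Put $\beta=1-p/2$ and $\zeta=\eta w_\delta^{-\beta}$. The product rule and \eqref{K}, applied to $\zeta f_s$, give
\begin{align*}
-\frac1p\int\eta^2\partial_s(w_\delta^p)\Id\mu&=\langle Hf_s,\zeta^2f_s\rangle=Q_H(\zeta f_s)-\int w^2|\Id\zeta|^2\Id\mu\\
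&\geq\int\big(\theta^2|\Id(\zeta w)|^2-|w\,\Id\zeta|^2\big)\Id\mu .
\end{align*}
With $Y=w_\delta^{-\beta}\eta\,\Id w$, $Z=w_\delta^{-\beta}w\,\Id\eta$ and $r=\beta w^2/w_\delta^2\in[0,\beta]$, we have
$$
\Id(\zeta w)=Z+(1-r)Y,\qquad w\,\Id\zeta=Z-rY .
$$
So the last integrand equals
$$
\big(\theta^2(1-r)^2-r^2\big)|Y|^2+2\big(\theta^2(1-r)+r\big)(Y,Z)-(1-\theta^2)|Z|^2,
$$
which is at least $\gamma|Y|^2-2|Y||Z|-|Z|^2$. This in turn is at least $-2\gamma^{-1}|Z|^2$. As $|Z|^2\leq w^p|\Id\eta|^2$, we obtain \eqref{E1} by letting $\delta\to0$.

For $\eta=1$ we have $Z=0$, and integration in $s$ gives
$$
p\gamma\int_0^\infty\!\!\int w_\delta^{p-2}|\Id w|^2\Id\mu\,\Id s\leq\int w_\delta(x,0)^p\Id\mu .
$$
Since $|\Id\chi|^2=\frac{p^2}4w^{p-2}|\Id w|^21_{\{w>1\}}$ a.e., letting $\delta\to0$ proves \eqref{E2}.
\end{proof}

\begin{Lemma}\label{tent}
There is a Lipschitz function $\varphi:\overline\Omega\to[0,\infty)$ such that
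\begin{enumerate}
\item $\|\Id\varphi\|_2^2\leq(2\gamma)^{-1}\|f\|_p^p$,
\item $\mu\{\varphi>0\}\leq9\gamma^{-2}\|f\|_p^p$,
\item $|F(x,t)|\leq10$ whenever $t\geq\varphi(x)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $s>0$ define
$$
b(x,s)=\Big(\int_s^\infty\chi(x,\tau)^2\frac{\Id\tau}\tau\Big)^{1/2},\qquad
\varphi(x)=\Big(\int_0^\infty\big(b(x,s)-1\big)_+^2\,\Id s\Big)^{1/2}.
$$
The supremum and the Lipschitz constant of $b(\cdot,s)$ are $O\big((\log_+(s_0/s))^{1/2}\big)$, which is square integrable in $s$. Hence $\varphi$ is finite and Lipschitz.\vspace{1mm}

Proof of (1): We differentiate $b^2$ and $\varphi^2$ under the integral and use the Cauchy-Schwarz inequality. As the differential of a Lipschitz function vanishes a.e. on each level set, this gives, almost everywhere,
\begin{equation}\label{db}
|\Id b(x,s)|^2\leq\int_s^\infty|\Id\chi(x,\tau)|^2\frac{\Id\tau}\tau,\qquad
|\Id\varphi|^2\leq\int_0^\infty|\Id b|^2\Id s\leq\int_0^\infty|\Id\chi|^2\Id\tau .
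\end{equation}
Now (1) follows from \eqref{E2}.\vspace{1mm}

Proof of (2): Let $\eta=\min(b,1)$. For fixed $x$, the function $s\mapsto\eta(x,s)^2$ is locally Lipschitz on $(0,\infty)$, vanishes for $s\geq s_0$, and satisfies $0\leq-\partial_s(\eta^2)\leq\chi^2/s$. In particular, $w\geq1$ wherever $\partial_s(\eta^2)\neq0$. Thus for $\eps>0$,
$$
\eta(x,\eps)^2\leq-\int_\eps^\infty\partial_s(\eta^2)\,w^p\,\Id s=\eta(x,\eps)^2w(x,\eps)^p+\int_\eps^\infty\eta^2\,\partial_s(w^p)\,\Id s .
$$
We integrate in $x$ and apply \eqref{E1} at each time $s$ to the function $\eta(\cdot,s)$. This yields
\begin{equation}\label{meas}
\mu\{b(\cdot,\eps)>1\}\leq\|f\|_p^p+\frac4\gamma\int\!\!\int_0^\infty w^p|\Id\eta|^2\,\Id s\,\Id\mu .
\end{equation}
For fixed $x$, the set $I_x=\{s>0:b(x,s)<1\}$ is a half line, and $\int_{I_x}\chi^2\,\Id s/s\leq1$ by the definition of $b$. So \eqref{wchi} gives, for every $\tau>0$,
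$$
\frac1\tau\int_{I_x\cap(0,\tau)}w^p\,\Id s\leq2+2\int_{I_x}\chi^2\frac{\Id s}s\leq4 .
$$
Since $\Id\eta=1_{\{b<1\}}\Id b$ a.e., \eqref{db} and Fubini's theorem now show that for a.e. $x$,
$$
\int_0^\infty w^p|\Id\eta|^2\Id s\leq\int_0^\infty|\Id\chi(x,\tau)|^2\Big(\frac1\tau\int_{I_x\cap(0,\tau)}w^p\,\Id s\Big)\Id\tau\leq4\int_0^\infty|\Id\chi(x,\tau)|^2\Id\tau .
$$
By \eqref{E2}, the right-hand side of \eqref{meas} is therefore at most $(1+8\gamma^{-2})\|f\|_p^p$. As $\eps\to0$, the sets $\{b(\cdot,\eps)>1\}$ increase to $\{\varphi>0\}$, and (2) follows.\vspace{1mm}

Proof of (3): For $t>0$, the subordination formula reads
$$
F(x,t)=\int_0^\infty f_\tau(x)\,k(\tau/t^2)\frac{\Id\tau}\tau,\qquad k(y)=(4\pi y)^{-1/2}\e^{-1/(4y)} .
$$
Here $k(\tau/t^2)\Id\tau/\tau$ is a probability measure. Also $k(y)\leq\min(y,1)$, because $k(y)$ and $k(y)/y$ are maximal at $y=1/2$ and $y=1/6$, respectively, where both are less than $1$. By Jensen's inequality and \eqref{wchi},
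$$
|F(x,t)|^p\leq2+2\int_0^\infty\chi^2\min(\tau/t^2,1)\frac{\Id\tau}\tau=2+\frac2{t^2}\int_0^{t^2}b(x,s)^2\Id s .
$$
As $b^2\leq2+2(b-1)_+^2$, the right-hand side is at most $6+4\varphi(x)^2/t^2$. This proves (3) for $t>0$. The case $t=\varphi(x)=0$ follows by continuity.
\end{proof}

\begin{Theorem}[Calder\'on-Zygmund decomposition]\label{cz}
Let $f\in\ISS$, $u=H_\Omega^{-1/2}f$ and $\lambda>0$. There are an open set $O\subset\Omega$ and a Lipschitz section $g$ on $\overline\Omega$, vanishing on $\partial\Omega$, such that
$$
g=u\ \text{ in }\Omega\setminus O,\qquad\mu(O)\leq9\gamma^{-2}\lambda^{-p}\|f\|_p^p,\qquad Q_H(g)\leq960\,\gamma^{-2}\lambda^{2-p}\|f\|_p^p .
$$
\end{Theorem}

\begin{proof}
Replacing $f$ by $f/\lambda$, we may assume $\lambda=1$. Take $\varphi$ from Lemma \ref{tent}, $O=\Omega\cap\{\varphi>0\}$ and $g(x)=U(x,\varphi(x))$. In $\Omega\setminus O$ we have $F(x,\varphi(x))=f(x)$ and $|f|\leq10$, hence $|f|^2\leq10|f|^p$. So Lemma \ref{rellich} gives
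$$
Q_H(g)\leq10\|f\|_p^p+100\big(\mu(O)+\|\Id\varphi\|_2^2\big)\leq960\,\gamma^{-2}\|f\|_p^p .
$$
\end{proof}

\section{Proof of Theorem \ref{general}}\label{sec:general}

For a self-adjoint operator $S$ with a positive lower bound, we will repeatedly use
\begin{equation}\label{sqrt}
S^{-1/2}f=\frac1\pi\int_0^\infty\lambda^{-1/2}(S+\lambda)^{-1}f\,\Id\lambda .
\end{equation}
The integral converges absolutely in $L^2$, and as an improper integral in $\dom(S^{1/2})$.\vspace{1mm}

Step 1: relatively compact domains. Let $\Omega$ and $H_\Omega$ be as in Section \ref{sec:cz}. The case $p=2$ is trivial, so let $\frac2{1+\theta}<p<2$, and let $q$ be the midpoint of $\frac2{1+\theta}$ and $p$. We apply Theorem \ref{cz} with the exponent $q$ and the corresponding $\gamma$. The Lipschitz section $g-u$ vanishes in $\Omega\setminus O$, so its first derivatives vanish a.e. there, and $Tu=Tg$ a.e. in $\Omega\setminus O$. By approximation, $\|Tg\|_2^2\leq Q_H(g)$. Hence for $f\in\ISS$ and $\lambda>0$,
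$$
\mu\big\{|TH_\Omega^{-1/2}f|>\lambda\big\}\leq\mu(O)+\lambda^{-2}Q_H(g)\leq10^3\gamma^{-2}\lambda^{-q}\|f\|_q^q .
$$
This extends to all $f\in\Gamma_{L^2}(\Omega,\IEE)$, because $\ISS$ is dense, $\mu(\Omega)<\infty$, and $TH_\Omega^{-1/2}$ is an $L^2$-contraction. The proof of the Marcinkiewicz interpolation theorem only splits $f$ according to the size of $|f|$, so it applies to sections with unchanged constants. We conclude that
\begin{equation}\label{local}
\big\|TH_\Omega^{-1/2}\big\|_{p,p}\leq C(\theta,p).
\end{equation}

Step 2: exhaustion. Fix $\eps>0$. The operator $H+\eps$ satisfies the assumptions of the theorem with the same $\theta$ and $T$. Let $(\Omega_n)$ be an increasing exhaustion of $M$ by relatively compact open sets with smooth boundary, with $\Omega_n=M$ if $M$ is compact. Let $S_n\geq\eps$ be the Dirichlet realization of $H+\eps$ in $\Omega_n$. We let functions of $S_n$ act on sections over $M$ by restriction and extension by zero.

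For $\lambda\geq0$ and $f\in L^2$, the section $(S_n+\lambda)^{-1}f$ is the orthogonal projection of $(H+\eps+\lambda)^{-1}f$ onto $W_0^{1,2}(\Omega_n,\IEE)$, with respect to the closed form of $H+\eps+\lambda$. The union of these subspaces is dense in the form domain, so $(S_n+\lambda)^{-1}f\to(H+\eps+\lambda)^{-1}f$ in $L^2$. By \eqref{sqrt} and dominated convergence, $S_n^{-1/2}f\to(H+\eps)^{-1/2}f$ in $L^2$. Thus $TS_n^{-1/2}f\to T(H+\eps)^{-1/2}f$ in the sense of distributions, and \eqref{local} gives
$$
\big\|T(H+\eps)^{-1/2}f\big\|_p\leq C(\theta,p)\|f\|_p\quad\text{for }f\in L^2\cap L^p .
$$
Letting $\eps\to0$ proves Theorem \ref{general}, and with it Theorem \ref{main}.\qed
\vspace{2mm}

We record a well-known by-product. The bound $\|f_s\|_p\leq\|f\|_p$ of Lemma \ref{energy} gives $\|(S_n+\lambda)^{-1}\|_{p,p}\leq1/\lambda$. We pass to the limit as in Step 2, reach $p=\frac2{1+\theta}$ by Fatou's lemma, and use duality. This shows that under \eqref{K},
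\begin{equation}\label{res}
\big\|(H+\lambda)^{-1}\big\|_{p,p}\leq\frac1\lambda\quad\text{for all $\lambda>0$ and $1<p<\infty$ with }|1-2/p|\leq\theta .
\end{equation}

\section{Proof of Theorem \ref{sharp}}\label{sec:sharp}

\subsection{Proof of Theorem \ref{sharp}.I)}

Let $\theta=\theta(H)\geq1/N$. If all variables but one are frozen, a section of $\IEE^{\boxtimes n}$ becomes, in an orthonormal basis of the frozen fibers, a tuple $u=(u_1,\dots,u_k)$ of sections of $\IEE$. Since $|\Id|u||^2\leq\sum_l|\Id|u_l||^2$, both \eqref{K} and \eqref{R2} pass from $H$ to $H^{(n)}$ with the same constants. So Theorem \ref{general} gives the uniform bound for $p>q:=\frac2{1+\theta}$.

Conversely, assume that the uniform bound holds for some $1<p\leq q$. Then $\theta<1$ and $1<q<2$. By interpolation with $L^2$, the uniform bound also holds for the exponent $q$, say with the constant $B>0$. For a smooth compactly supported section $\Phi$ over $M^n$, \eqref{res} gives
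$$
\big\|(H^{(n)}+\lambda)^{-1}H^{(n)}\Phi\big\|_q\leq\min\big(2\|\Phi\|_q,\ \lambda^{-1}\|H^{(n)}\Phi\|_q\big).
$$
Integrating against $\pi^{-1}\lambda^{-1/2}\Id\lambda$, we find $\|(H^{(n)})^{1/2}\Phi\|_q^2\leq4\|\Phi\|_q\|H^{(n)}\Phi\|_q$. Therefore
\begin{equation}\label{mult}
\|\nabla\Phi\|_q^2\leq4B^2\|\Phi\|_q\big\|H^{(n)}\Phi\big\|_q .
\end{equation}

We apply this to $\Phi=u^{\boxtimes n}$, where $u\in\Gamma_{C_c^\infty}(M,\IEE)$ and $\|u\|_q=1$. Under the probability measure $|\Phi|^q\Id\mu^{\otimes n}$, the coordinates $x_i$ are independent with law $|u|^q\Id\mu$. Since
$$
|\nabla\Phi|^2\geq|\Phi|^2\sum_i\frac{|\Id|u||^2}{|u|^2}(x_i)\quad\text{in }\{\Phi\neq0\},
$$
the strong law of large numbers and Fatou's lemma give
$$
\liminf_{n\to\infty}\frac1n\|\nabla\Phi\|_q^2\geq\int_{\{u\neq0\}}|u|^{q-2}|\Id|u||^2\Id\mu .
$$
Next, $Hu=0$ a.e. in $\{u=0\}$. In $\{u\neq0\}$ we write $Hu=hu+|u|\xi$, with $h$ scalar and $\xi\perp u$. Then $h,|\xi|\in L^q(|u|^q\Id\mu)$. Moreover $H^{(n)}\Phi=0$ a.e. in $\{\Phi=0\}$, while in $\{\Phi\neq 0\}$,
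$$
|H^{(n)}\Phi|^2=|\Phi|^2\Big(\Big(\sum_ih(x_i)\Big)^2+\sum_i|\xi(x_i)|^2\Big).
$$
As $q\leq2$, the $L^q$-norm of $(\sum_i|\xi(x_i)|^2)^{1/2}$ is $O(n^{1/q})=o(n)$. By the law of large numbers in $L^q$,
$$
\lim_{n\to\infty}\frac1n\big\|H^{(n)}\Phi\big\|_q=\Big|\int h|u|^q\Id\mu\Big|=\big|\langle Hu,|u|^{q-2}u\rangle\big| .
$$
Thus \eqref{mult} and homogeneity imply that for all $u\in\Gamma_{C_c^\infty}(M,\IEE)$,
\begin{equation}\label{strict}
\int_{\{u\neq0\}}|u|^{q-2}|\Id|u||^2\Id\mu\leq4B^2\big|\langle Hu,|u|^{q-2}u\rangle\big| .
\end{equation}

To rewrite the right-hand side, put $\rho=(|u|^2+\delta^2)^{1/2}$. Integration by parts gives
$$
\langle Hu,\rho^{q-2}u\rangle=\int\rho^{q-2}\Big(|\nabla u|^2-(2-q)\frac{|u|^2}{\rho^2}|\Id|u||^2+(Vu,u)\Big)\Id\mu .
$$
The first two terms in the bracket add up to at least $(q-1)|\nabla u|^2$. Letting $\delta\to0$, we see first that $|u|^{q-2}|\nabla u|^2$ is integrable over $\{u\neq0\}$. Then dominated convergence shows, with $\sigma=u/|u|$, that
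\begin{equation}\label{polar}
\langle Hu,|u|^{q-2}u\rangle=\int_{\{u\neq0\}}\Big((q-1)|u|^{q-2}|\Id|u||^2+|u|^q\big(|\nabla\sigma|^2+(V\sigma,\sigma)\big)\Big)\Id\mu .
\end{equation}

Now let $v\in\Gamma_{C_c^\infty}(M,\IEE)$ and take $u=(|v|^2+\delta^2)^{\theta/2}v$ with $0<\delta\leq1$, so that $\sigma=v/|v|$. Since $(1+\theta)q=2$, we have in $\{v\neq0\}$, as $\delta\to0$,
$$
|u|^q\to|v|^2,\qquad|u|^{q-2}|\Id|u||^2\to(1+\theta)^2|\Id|v||^2 .
$$
Uniformly in $\delta$, all terms under the integral in \eqref{polar} are bounded by a multiple of the integrable function $|v|^{q-2}|\nabla v|^2+|v|^q$. As $(q-1)(1+\theta)^2=1-\theta^2$, the expression \eqref{polar} tends to $Q_H(v)-\theta^2\|\Id|v|\|_2^2\geq0$. So \eqref{strict} yields
$$
Q_H(v)\geq\Big(\theta^2+\frac1{4B^2}\Big)\big\|\Id|v|\big\|_2^2 .
$$
This contradicts the maximality of $\theta<1$.\qed

\subsection{Proof of Theorem \ref{sharp}.II) and III)}

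We use the half space model of $\mathbb H^m$, with the metric $y^{-2}(|\Id x|^2+\Id y^2)$. The gradient of $-\log y$ has length $1$ and divergence $m-1$, so integration by parts gives
\begin{equation}\label{poinc}
\|\psi\|_q\leq\frac q{m-1}\|\Id\psi\|_q\quad\text{for }\psi\in W^{1,q}(\mathbb H^m),\quad 1<q<\infty .
\end{equation}
By \eqref{poinc} for $q=2$ and Kato's inequality, every operator $H=\nabla^\dagger\nabla-c$ with a constant
\begin{equation}\label{cbound}
0\leq c\leq(1-N^{-2})(m-1)^2/4
\end{equation}
satisfies \eqref{R2} and has a positive lower bound.

Suppose that such an $H$ admits a smooth section $\alpha$ with
\begin{equation}\label{alpha}
H\alpha=0,\qquad|\alpha|=y^{(m-1)/q},\qquad|\nabla\alpha|\leq C|\alpha|
\end{equation}
for some $1<q<2$. We claim that $\|\nabla H^{-1/2}\|_{p,p}=\infty$ for all $1<p\leq q$. Otherwise, $\|\nabla H^{-1/2}\|_{q,q}<\infty$ by interpolation. For $f\in L^2\cap L^q$ we can apply \eqref{poinc} to $(|H^{-1/2}f|-\eps)_+$, which vanishes outside a set of finite measure. Letting $\eps\to0$ shows that $H^{-1/2}$ is bounded in $L^q$. Hence
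\begin{equation}\label{inv}
\|u\|_q\leq C\|Hu\|_q\quad\text{for all smooth compactly supported }u .
\end{equation}
Fix $0\neq\xi\in C_c^\infty((-1,1)^m)$ and let $\psi(x,y)=\xi(\e^{-2\ell}x,\ell^{-1}\log y)$ for $\ell\geq1$. Then $|\Id\psi|+|\Delta\psi|\leq C/\ell$, and so $|H(\psi\alpha)|\leq C\ell^{-1}|\alpha|1_{\mathrm{supp}\,\psi}$. Since $|\alpha|^q\Id\mu=\Id x\,\Id y/y$, it follows that $\|H(\psi\alpha)\|_q\leq C\ell^{-1}\|\psi\alpha\|_q$. For large $\ell$ this contradicts \eqref{inv}, and the claim is proved.

For II), we have $\Delta y^s=s(m-1-s)y^s$. So $\alpha=y^s$ with $s=(m-1)(1+1/N)/2$ satisfies \eqref{alpha} with $q=\frac{2N}{N+1}$.

For III), recall that $\vec\Delta_j=\nabla^\dagger\nabla-j(m-j)$ on $\mathbb H^m$. Let
$$
\alpha=y^{m-1-2j}\,\Id x_1\wedge\dots\wedge\Id x_j .
$$
The form $\star\alpha$ contains the factor $\Id y$ and its coefficient depends only on $y$, while $\star\Id\alpha$ has constant coefficients. Both are closed, so $\vec\Delta_j\alpha=0$. Moreover $|\alpha|=y^{m-1-j}$, and $|\nabla\alpha|/|\alpha|$ is constant by homogeneity. So \eqref{alpha} holds with $q=(m-1)/(m-1-j)$. Choose $\beta$ with $1-1/p<\beta<(1-1/N)/2$, and let $j=\lfloor\beta m\rfloor$. As $m\to\infty$,
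$$
\frac{4j(m-j)}{(m-1)^2}\to1-(1-2\beta)^2<1-N^{-2},\qquad q\to\frac1{1-\beta}\in(p,2).
$$
For large $m$, the constant $c=j(m-j)$ therefore satisfies \eqref{cbound}, and $p<q<2$.\qed

\section{Proof of Theorem \ref{allp}}\label{sec:allp}

We begin with the standard duality between intertwined operators.

\begin{Lemma}\label{dual}
Let $H_0,H_1\geq0$ be covariant Schr\"odinger operators on two bundles over $M$, and let $P$ be a first order differential operator from the first bundle to the second. Assume that on smooth compactly supported sections,
$$
H_1P=PH_0,\qquad\|Pu\|_2^2\leq Q_{H_0}(u),\qquad\|P^\dagger\Psi\|_2^2\leq Q_{H_1}(\Psi).
$$
Then $(PH_0^{-1/2})^*=P^\dagger H_1^{-1/2}$, and $(PH_0^{-1/2})H_0u=H_1^{1/2}Pu$ for all smooth compactly supported $u$.
\end{Lemma}

\begin{proof}
Let $\lambda>0$, $\Phi\in L^2$ and $\Psi=(H_1+\lambda)^{-1}\Phi$. For smooth compactly supported $u$,
$$
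\langle Pu,\Phi\rangle=\langle(H_1+\lambda)Pu,\Psi\rangle=\langle(H_0+\lambda)u,P^\dagger\Psi\rangle .
$$
The sections $(H_0+\lambda)u$ are dense in $L^2$ by essential self-adjointness. So the bounded operators $P(H_0+\lambda)^{-1}$ and $P^\dagger(H_1+\lambda)^{-1}$ are adjoint to each other. By \eqref{sqrt}, so are $P(H_0+\eps)^{-1/2}$ and $P^\dagger(H_1+\eps)^{-1/2}$ for $\eps>0$. In particular,
$$
P(H_0+\eps)^{-1/2}H_0u=(H_1+\eps)^{-1/2}PH_0u=(H_1+\eps)^{-1/2}H_1Pu .
$$
Both claims follow as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allp}]
Below, $C$ denotes constants depending only on $p$ and $a$. Put
$$
\eps=\frac14\Big(\frac{4(p-1)}{p^2}-a\Big)\in\Big(0,\frac14\Big],\qquad\theta=(1-a-2\eps)^{1/2}.
$$
Since $1-4(p-1)/p^2=(1-2/p)^2$, we have $\theta>|1-2/p|$. Let $\kappa\geq A/\eps^2$, so that $A+A/\eps\leq\kappa/2$. From $W\leq\eps W^2/A+A/(4\eps)$ and \eqref{curv} we get
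\begin{equation}\label{young}
\int W\psi^2\Id\mu\leq\eps\|\Id\psi\|_2^2+\frac A\eps\|\psi\|_2^2 .
\end{equation}
By Kato's inequality, \eqref{ric}, \eqref{curv} and \eqref{young} extend to compactly supported sections of metric bundles, with $\nabla$ in place of $\Id$. In particular,
\begin{equation}\label{Hcoer}
Q_{H+\kappa/2}(u)\geq(1-\eps)\|\nabla u\|_2^2\geq\theta^2\|\nabla u\|_2^2 .
\end{equation}
For $p\leq2$ the result now follows from Theorem \ref{main} with $N=1/\theta$. From now on let $p>2$, and note that $p'=p/(p-1)>\frac2{1+\theta}$. We write $S=\nabla^\dagger\nabla+\kappa$.\vspace{1mm}

Step 1: a complex. Let $\IFF=(T^*M\otimes\IEE)\oplus\IEE$, and let $\Id^\nabla$ be the exterior covariant derivative on $\IEE$-valued forms, so that $\Id^\nabla\nabla u=R^\IEE u$. For sections $u$ of $\IEE$ and $\Psi=(\omega,v)$ of $\IFF$, define
$$
P_0u=\big(\nabla u,\sqrt\kappa\,u\big),\qquad
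P_1\Psi=\big(\Id^\nabla\omega-\kappa^{-1/2}R^\IEE v,\ \nabla v-\sqrt\kappa\,\omega\big).
$$
Then $P_1P_0=0$, $P_0^\dagger\Psi=\nabla^\dagger\omega+\sqrt\kappa\,v$ and $P_0^\dagger P_0=S$. Hence
$$
L:=P_0P_0^\dagger+P_1^\dagger P_1\quad\text{satisfies}\quad LP_0=P_0S .
$$
Up to terms of order at most one, $L$ acts as $\nabla\nabla^\dagger+(\Id^\nabla)^\dagger\Id^\nabla$ on $\omega$ and as $\nabla^\dagger\nabla$ on $v$. So on $\IFF$, the difference $L-\nabla^\dagger\nabla$ is a formally self-adjoint operator of order at most one. Its first order part is $\sum_iB(e_i)\nabla_{e_i}$, for a $1$-form $B$ with values in the skew endomorphisms of $\IFF$. The connection $\widetilde\nabla=\nabla-B/2$ is metric, and $L-\widetilde\nabla^\dagger\widetilde\nabla$ is symmetric of order zero. Thus $L$ is a covariant Schr\"odinger operator.\vspace{1mm}

Step 2: $L$ satisfies \eqref{K}. Let $\Psi=(\omega,v)$ be smooth with compact support. The mixed terms in $\|\nabla^\dagger\omega+\sqrt\kappa\,v\|_2^2$ and $\|\nabla v-\sqrt\kappa\,\omega\|_2^2$ cancel, so
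\begin{align*}
Q_L(\Psi)&=\|\nabla^\dagger\omega\|_2^2+\|\Id^\nabla\omega-\kappa^{-1/2}R^\IEE v\|_2^2+\|\nabla v\|_2^2+\kappa\|\Psi\|_2^2\\
&\geq(1-\eps)\big(\|\nabla^\dagger\omega\|_2^2+\|\Id^\nabla\omega\|_2^2\big)-\frac1{\eps\kappa}\|Wv\|_2^2+\|\nabla v\|_2^2+\kappa\|\Psi\|_2^2 .
\end{align*}
The Weitzenb\"ock formula for $\IEE$-valued $1$-forms states that
$$
\|\nabla^\dagger\omega\|_2^2+\|\Id^\nabla\omega\|_2^2=\|\nabla\omega\|_2^2+\big\langle(\Ric\otimes1+\widehat R^\IEE)\omega,\omega\big\rangle .
$$
Together with \eqref{ric} and \eqref{young}, it gives
$$
(1-\eps)\big(\|\nabla^\dagger\omega\|_2^2+\|\Id^\nabla\omega\|_2^2\big)\geq(1-a-2\eps)\|\nabla\omega\|_2^2-(A+A/\eps)\|\omega\|_2^2 .
$$
By \eqref{curv} and the choice of $\kappa$, we also have $(\eps\kappa)^{-1}\|Wv\|_2^2\leq\eps\|\nabla v\|_2^2+\eps A\|v\|_2^2$. Altogether,
$$
Q_L(\Psi)\geq\theta^2\big(\|\nabla\omega\|_2^2+\|\nabla v\|_2^2\big)\geq\theta^2\big\|\Id|\Psi|\big\|_2^2 .
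$$

Step 3: the case $V=0$. Clearly $\|P_0^\dagger\Psi\|_2^2\leq Q_L(\Psi)$. So Theorem \ref{general} gives $\|P_0^\dagger L^{-1/2}\|_{p',p'}\leq C$, and Lemma \ref{dual} gives $\|P_0S^{-1/2}\|_{p,p}\leq C$. Since $\kappa\geq A/\eps^2$ was arbitrary, we conclude that
\begin{equation}\label{free}
\big\|\nabla(S+\lambda)^{-1/2}\big\|_{p,p}\leq C\quad\text{for all }\lambda\geq0 .
\end{equation}

Step 4: the potential. By \eqref{curv} and $\kappa\geq A$, we have $\|Vu\|_2^2\leq A\,Q_{S+\lambda}(u)$. Theorem \ref{general}, with $\theta=1$ and $T=A^{-1/2}V$, therefore yields
\begin{equation}\label{Vbound}
\big\|V(S+\lambda)^{-1/2}\big\|_{p',p'}\leq C\sqrt A\quad\text{for all }\lambda\geq0 .
\end{equation}
Let $f\in L^2\cap L^p$ and $z=(H+\kappa+\lambda)^{-1}f$. By \eqref{Hcoer} and \eqref{res}, $\|z\|_p\leq(\lambda+\kappa/2)^{-1}\|f\|_p$. By \eqref{young}, the operators $S$ and $H+\kappa$ have the same form domain. Hence $Vz\in L^2$, and
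$$
z=(S+\lambda)^{-1}f-(S+\lambda)^{-1}Vz .
$$
For a smooth compactly supported $\IEE$-valued $1$-form $\Phi$,
$$
\big\langle\nabla(S+\lambda)^{-1}Vz,\Phi\big\rangle=\big\langle z,\,V(S+\lambda)^{-1/2}\big(\nabla(S+\lambda)^{-1/2}\big)^*\Phi\big\rangle .
$$
So \eqref{free} and \eqref{Vbound} imply
$$
\big\|\nabla(H+\kappa+\lambda)^{-1}f-\nabla(S+\lambda)^{-1}f\big\|_p\leq\frac{C\sqrt A}{\lambda+\kappa/2}\|f\|_p .
$$
Integrating this as in \eqref{sqrt}, we obtain
$$
\big\|\nabla(H+\kappa)^{-1/2}-\nabla S^{-1/2}\big\|_{p,p}\leq C\sqrt{2A/\kappa}\leq C .
$$
In view of \eqref{free}, the proof is complete.
\end{proof}

\section{Proof of Corollary \ref{conj} and Corollary \ref{hodge}}\label{sec:cor}

For $\kappa\geq0$, Lemma \ref{dual} applies to $P=\Id$ and to $P=\Id^\dagger$, with $H_0$ and $H_1$ the shifted Hodge Laplacians in the corresponding degrees. In particular, if $(\mathbf G_1)$ holds for this $\kappa$ and some $N$, we get the factorization used in \cite{GP}:
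\begin{equation}\label{hess}
\mathrm{Hess}(u)=\nabla\Id u=\big(\nabla(\vec\Delta_1+\kappa)^{-1/2}\big)\big(\Id(\Delta+\kappa)^{-1/2}\big)(\Delta+\kappa)u,\qquad u\in C_c^\infty(M).
\end{equation}

\subsection{Proof of Corollary \ref{conj}}

I) Theorem \ref{allp} with $a=0$ gives the claim for $\kappa\geq\kappa_0:=C(p,0)A$. Let $2A\leq\kappa<\kappa_0$. The operator $H+A$ satisfies $(\mathbf K_1)$, so \eqref{res} and \eqref{sqrt} give $\|(H+\lambda)^{-1/2}\|_{p,p}\leq(\lambda-A)^{-1/2}$ for $\lambda>A$. Therefore
$$
(H+\kappa_0)^{1/2}(H+\kappa)^{-1/2}=1+\frac12\int_\kappa^{\kappa_0}(H+\lambda)^{-1/2}(H+\kappa)^{-1/2}\Id\lambda
$$
has $L^p$-norm at most $\big((\kappa_0-A)/(\kappa-A)\big)^{1/2}\leq C(p,0)^{1/2}$. It remains to compose with $\nabla(H+\kappa_0)^{-1/2}$.

II) Choose $c=c(m)\geq1$ such that $\Ric_-$, $|V_j|$ and $|R^{\Lambda^jT^*M}|$ are at most $c|\Riem|$ for all $j$. The function $c|\Riem|$ satisfies \eqref{curv} with $c^2A$ in place of $A$. So it also satisfies \eqref{young} with this constant and with $\eps$ replaced by $a:=(p-1)/p^2$. Hence Theorem \ref{allp} applies with this $a$ and with $c^2A/a$ in place of $A$.

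III) Apply I) with $cA$ in place of $A$, and then use \eqref{hess}.\qed

\subsection{Proof of Corollary \ref{hodge}}

I) Let $\mathcal R=\Id(\vec\Delta_{j-1}+\kappa)^{-1/2}$. By Lemma \ref{dual}, $\mathcal R^*=\Id^\dagger(\vec\Delta_j+\kappa)^{-1/2}$. By Theorem \ref{general} with $\theta=1/N$, both $\mathcal R$ and $\mathcal R^*$ are bounded in $L^p$ for $\frac{2N}{N+1}<p\leq2$. By duality, both are bounded whenever $|1-2/p|<1/N$.

Now let $\kappa=0$. For $\alpha\in\Gamma_{C_c^\infty}(M,\Lambda^jT^*M)$, Lemma \ref{dual} with $P=\Id^\dagger$ gives
$$
\mathcal R\mathcal R^*\vec\Delta_j\alpha=\mathcal R\,\vec\Delta_{j-1}^{1/2}\Id^\dagger\alpha=\Id\Id^\dagger\alpha .
$$
The forms $\vec\Delta_j\alpha$ are dense in $\mathrm{Ker}(\vec\Delta_j)^\perp$, and $\mathcal R^*$ vanishes on $\mathrm{Ker}(\vec\Delta_j)$. So the projection onto the closure of the differentials of compactly supported smooth forms is $\mathcal R\mathcal R^*$, which is bounded in $L^p$. The projection onto $\mathrm{Ker}(\vec\Delta_j)$ is the strong limit of $\lambda(\vec\Delta_j+\lambda)^{-1}$ as $\lambda\to0$, so it is an $L^p$-contraction by \eqref{res}. The third projection is the identity minus these two.

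II) In \eqref{hess}, apply Theorem \ref{main} to $\vec\Delta_1+\kappa$ and to $\Delta+\kappa$.\qed

\end{document}
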